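\documentclass[10pt,aps,prd,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Non-singular bouncing universes in non-local gravity beyond linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We go beyond linear order in the class of non-local gravity whose vacuum bounces were found to carry one scalar mode and no vector or tensor modes. The action is an exact square. Under the usual assumption that an exponential form factor has no kernel, localized perturbations obey the local equation $\square R=r_1R+r_2$ to all orders, and the linear scalar mode is obstructed at second order. Among solutions of this equation with a decaying shear perturbation, we prove that the cosine hyperbolic bounce and its anisotropic version are non-linearly stable. The perturbed spacetimes need have no symmetry. They solve the non-local theory exactly, have bounded curvature and are geodesically complete. A condition on the shear is necessary, because the field equations leave it undetermined.
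\end{abstract}
\maketitle

A cosmological bounce removes the initial singularity of General Relativity by joining the present expansion to an earlier contraction \cite{BP}. A homogeneous bouncing solution is only a first step towards this goal. Contraction amplifies shear and inhomogeneities, so one also needs to know that nearby spacetimes are non-singular. Linear perturbation theory cannot decide this. It does not control the non-linear terms over an infinite time, and on special backgrounds its solutions need not approximate any exact solution. The latter phenomenon is called linearization instability \cite{BD,AT}.

Non-local $R+R\Fc(\square)R$ gravity is a natural setting for the question, since it has exact bounces obtained from the ansatz $\square R=r_1R+r_2$ \cite{BMS,BKM,KV}. Their perturbations were studied in \cite{BKM,BKMV,CDK}, and a bounce with matter that lies outside the ansatz was found in \cite{KTM}. For the cosine hyperbolic bounce supported by radiation, it was recently shown that the radiation and the gravitational scalar cannot both be healthy \cite{HKN}. Kumar, Maheshwari, Mazumdar and Peng \cite{KMMP} singled out a class of form factors for which no radiation is needed. They found that the linearized equations contain a single scalar $\zeta$, which can be ghost-free and bounded, and they asked what happens at higher orders. They later found a Bianchi-I vacuum bounce in the same theory and left its perturbations open \cite{KMMP2}.

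As far as we know, inhomogeneous perturbations of these bounces have been treated only at linear order. The closest non-linear results concern other models. For $\Lambda=0$ and $\Fc(r_1)\neq0$, Ref.~\cite{KKS} argued that the ansatz exhausts the spatially flat, homogeneous and isotropic solutions. In pure $R^2$ gravity the linear spectrum around flat space is empty \cite{HLZ}. This persists to all orders and on other backgrounds with $R=0$ \cite{BG}, and similar surfaces occur in $f(R)$ gravity \cite{GV}. Our order by order argument is in the spirit of \cite{BG}. The additional difficulty here is that the linear theory does have a propagating mode.

In this paper, we answer the question of Ref.~\cite{KMMP} with two results. (I) Localized perturbations satisfy the ansatz to all orders, so that no wave packet of $\zeta$ can be continued to second order. (II) Among solutions of the ansatz with a small, decaying shear perturbation, the isotropic and anisotropic cosine hyperbolic bounces are globally and non-linearly stable. We also show by examples that unconditional stability is false. We use the signature $(-+++)$. Bars mark background quantities, dots are derivatives with respect to cosmic time, and $\langle ij\rangle$ denotes the symmetric, trace-free part with respect to $\delta_{ij}$.

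The action is \cite{BMS}
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac{M_p^2}{2}R+R\Fc(\square)R-\Lambda\right],
\end{equation}
with $\Fc$ entire. The class of Ref.~\cite{KMMP} is defined by two non-zero constants $r_1,r_2$ and the conditions
\begin{equation}\label{cond}
\Fc(r_1)=\Fc'(r_1)=0,\qquad \frac{r_2}{r_1}\Fc(0)=\frac{M_p^2}{4},\qquad \Lambda=-\frac{M_p^2}{4}\frac{r_2}{r_1}.
\end{equation}
Hence $\Fc(\square)=(\square-r_1)^2\Zc(\square)$, where $\Zc(\square)=\sum_n z_n\square^n$ is entire. The ghost-free choices made there are
\begin{equation}\label{form}
\Zc(\square)\propto(\square-m^2)e^{\gamma(\square)}\qquad\text{and}\qquad \Zc(\square)\propto e^{\gamma(\square)},
\end{equation}
with $\gamma$ entire. For an arbitrary metric, define
\begin{equation}\label{Xi}
\Xi=\square R-r_1R-r_2=(\square-r_1)\left(R+\frac{r_2}{r_1}\right).
\end{equation}
Up to total derivatives,
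\begin{equation}
\Xi\Zc(\square)\Xi=\left(R+\frac{r_2}{r_1}\right)\Fc(\square)\left(R+\frac{r_2}{r_1}\right)
=R\Fc(\square)R+2\frac{r_2}{r_1}\Fc(0)R+\frac{r_2^2}{r_1^2}\Fc(0).
\end{equation}
By Eq.~(\ref{cond}), the last two terms equal $M_p^2R/2-\Lambda$. The whole action is therefore a square,\footnote{A non-local term quadratic in a shifted Ricci scalar was considered in \cite{DDKRS}, as an addition to the Einstein-Hilbert action.}
\begin{equation}\label{square}
S=\int d^4x\sqrt{-g}\;\Xi\,\Zc(\square)\,\Xi .
\end{equation}
The variable $\zeta$ of Ref.~\cite{KMMP} is the first variation of $\Xi$, and the quadratic action $\zeta\Zc(\bar\square)\zeta$ found there is the leading term of Eq.~(\ref{square}).

Set $\chi=\Zc(\square)\Xi$ and $\Phi=(\square-r_1)\chi$. The exact equations of motion (EOM), derived in Appendix~\ref{appA}, are
\begin{equation}\label{eom}
2\Lc_{\mu\nu}\chi=Q_{\mu\nu}-\tfrac12 g_{\mu\nu}\big(Q^\sigma_{\ \sigma}+\tilde Q-\Xi\chi\big),
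\end{equation}
where
\begin{align}
\Lc_{\mu\nu}\chi&=(R_{\mu\nu}-\nabla_\mu\nabla_\nu+g_{\mu\nu}\square)\Phi-\pd_{(\mu}\chi\,\pd_{\nu)}R+\tfrac12g_{\mu\nu}(\pd^\sigma\chi\,\pd_\sigma R+\chi\square R),\label{L}\\
Q_{\mu\nu}&=\sum_{n\ge1}z_n\sum_{l=0}^{n-1}(\pd_\mu\square^l\Xi)(\pd_\nu\square^{n-l-1}\Xi),\qquad
\tilde Q=\sum_{n\ge1}z_n\sum_{l=0}^{n-1}(\square^l\Xi)(\square^{n-l}\Xi).\label{Q}
\end{align}
Every metric with $\Xi=0$ is a solution, as is known from \cite{KMMP,KMMP2}. Our first task is the converse.

We perturb a spatially flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) background with scale factor $a$, $H=\dot a/a$ and $\bar\Xi=0$. On it, Eq.~(\ref{L}) gives
\begin{subequations}\label{comp}
\begin{align}
\bar\Lc_{\langle ij\rangle}\chi&=-\pd_{\langle i}\pd_{j\rangle}\Phi,\label{compa}\\
\bar\Lc_{0i}\chi&=-\pd_i\big(\dot\Phi-H\Phi+\tfrac12\dot{\bar R}\chi\big),\label{compb}\\
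\Big(\bar\Lc_{00}+\frac{\bar\Lc_{ii}}{3a^2}\Big)\chi&=-\Big(\ddot\Phi-H\dot\Phi+2\dot H\Phi+\frac{\pd_i\pd_i\Phi}{3a^2}+\dot{\bar R}\dot\chi\Big).\label{compc}
\end{align}
\end{subequations}
Consider a formal series $g=\bar g+\eps h_1+\eps^2h_2+\dots$ with spatial sections $\mathbb R^3$, for which the non-local terms are defined at each order. We call it localized if the coefficients of $\Xi$ and $\chi$ are smooth and fall off as follows, together with their derivatives. Those of $\Xi$ decrease faster than any power of $|\vec x|$, and those of $\chi$ tend to zero.

As in Ref.~\cite{KMMP}, we assume that $e^{\gamma(\bar\square)}$ has no kernel on the admitted perturbations. Thus $\Zc(\bar\square)\zeta=0$ implies $(\bar\square-m^2)\zeta=0$ or $\zeta=0$ in the two cases of Eq.~(\ref{form}). This is automatic for constant $\gamma$. In general it restricts the function space \cite{BK,Woodard}. We use it only for the following result.

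\medskip
\noindent(I) \emph{Let $\Zc$ be as in Eq.~(\ref{form}). Suppose that $\bar R$ is not constant and that $\dot{\bar R}$ vanishes at some instant. Then a localized series solves the EOM to all orders if and only if $\Xi=0$ to all orders. A localized linear solution with $\zeta\neq0$ has no continuation to second order.}
\medskip

The hypothesis holds for $a=a_0\cosh(\sqrt{r_1/2}\,t)$, for $a=a_0e^{\lambda t^2/2}$ with either sign of $\lambda$, and for cyclic solutions, on which $\bar R$ oscillates. These are the three backgrounds considered in Ref.~\cite{KMMP}.

To prove (I), first note that $\bar\Lc_{\mu\nu}$ has no decaying kernel. If $\pd_{\langle i}\pd_{j\rangle}\Phi=0$, then $\Phi$ is a polynomial in $\vec x$ of degree at most two, and it vanishes if it decays. Eq.~(\ref{compb}) then gives $\chi=0$ whenever $\dot{\bar R}\neq0$. The background solves an analytic ordinary differential equation, so the zeros of $\dot{\bar R}$ are isolated and $\chi=0$ everywhere.

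Now suppose that $\Xi=\eps^n\zeta+O(\eps^{n+1})$ with $n\geq1$ and $\zeta\neq0$. The right-hand side of Eq.~(\ref{eom}) is $O(\eps^{2n})$. If the first non-zero coefficient $\chi_j$ of $\chi$ had $j<2n$, it would lie in the kernel of $\bar\Lc_{\mu\nu}$. Hence $\chi=O(\eps^{2n})$, and in particular $\chi_n=\Zc(\bar\square)\zeta=0$. For the second form factor in Eq.~(\ref{form}) this is already a contradiction. For the first, $\bar\square\zeta=m^2\zeta$. The sums in Eq.~(\ref{Q}) can then be done at order $\eps^{2n}$, and the EOM become
\begin{equation}\label{second}
\bar\Lc_{\mu\nu}\chi_{2n}=c\left[\pd_\mu\zeta\pd_\nu\zeta-\tfrac12\bar g_{\mu\nu}\big(\pd^\sigma\zeta\pd_\sigma\zeta+m^2\zeta^2\big)\right],\qquad c=\tfrac12\Zc'(m^2)\neq0 .
\end{equation}
All higher order metric perturbations enter through the single function $\chi_{2n}$, which has to balance the entire stress tensor of $\zeta$. We prove in Appendix~\ref{appB} that no smooth $\chi_{2n}$ can do so unless $\zeta=0$. This contradiction establishes (I), whose last sentence is the case $n=1$.

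We next solve $\Xi=0$ without any expansion. Near a spacelike slice, every metric can be written as
\begin{equation}\label{gauss}
ds^2=-dt^2+e^{2\alpha(t,\vec x)}q_{ij}(t,\vec x)\,dx^idx^j,\qquad\det q=1 .
\end{equation}
The shear is $\sigma^i_{\ j}=\frac12q^{ik}\dot q_{kj}$, and $\sigma^2=\sigma^i_{\ j}\sigma^j_{\ i}$. Let $R_q$ be the scalar curvature of $q$ and $\Delta_q=\pd_iq^{ij}\pd_j$. The expression for the Ricci scalar and the equation $\Xi=0$ read
\begin{subequations}\label{sys}
\begin{align}
6\ddot\alpha+12\dot\alpha^2+\sigma^2+e^{-2\alpha}\big(R_q-4\Delta_q\alpha-2q^{ij}\pd_i\alpha\pd_j\alpha\big)&=R,\\
\ddot R+3\dot\alpha\dot R-e^{-2\alpha}\big(\Delta_qR+q^{ij}\pd_i\alpha\pd_jR\big)+r_1R+r_2&=0 .
\end{align}
\end{subequations}
For any prescribed $q_{ij}(t,\vec x)$, this is a hyperbolic system for $(\alpha,R)$ with unconstrained initial data. Each of its solutions solves the non-local theory exactly. The five functions in $q_{ij}$ include the vector and tensor perturbations. Their absence from the linearized EOM therefore means that they are arbitrary, and they stay arbitrary in the exact theory.

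Eq.~(\ref{sys}) also shows that $\zeta\neq0$ is the only obstruction. Take a linear perturbation $(\delta\alpha,\delta q)$ of FLRW with $\zeta=0$, square integrable in space with all its derivatives. Set $q=\exp(\eps\,\delta q)$, and add $\eps$ times its initial data to those of the background. For small $\eps$ the solution exists on any given compact time interval. Its $\eps$-derivative at $\eps=0$ solves the linearized system with the same data, so it equals the given perturbation.

We turn to stability for all times. Let $r_1>0$ and $r_2=-6r_1^2$, as the cosine hyperbolic bounce requires, and choose units in which $r_1=2$. Eq.~(\ref{sys}) has the following known homogeneous solutions.
\begin{enumerate}
\item The cosine hyperbolic bounce \cite{BMS,KMMP}, with $e^{\bar\alpha}=\cosh t$, $\bar q_{ij}=\delta_{ij}$ and $\bar R=12-6\sech^2t$.
\item The Bianchi-I bounce \cite{KMMP2}, with $e^{\bar\alpha}=\cosh t$, $\bar\sigma^i_{\ j}=\mathrm{diag}(b_1,b_2,b_3)\sech t$ and $\bar R=12+(\sum b_i^2-6)\sech^2t$. The constants $b_i$ sum to zero and may be arbitrarily large.
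\item The bounce with $e^{2\bar\alpha}=\cosh2t$, $\bar q_{ij}=\delta_{ij}$ and $\bar R=12$, called type III in \cite{HKN}.
\end{enumerate}
Write $\beta=\alpha-\bar\alpha$, $v=R-\bar R$ and $\delta q=q-\bar q$. Let $\|\cdot\|_k$ be the norm of the Sobolev space $H^k$ on $\mathbb R^3$ or on a flat torus. We take the initial data to lie in every $H^k$, and $\delta q$ to be smooth in $t$ with values in every $H^k$.

\medskip
\noindent(II) \emph{Fix one of these backgrounds, an initial time $t_0$ and $0<\nu<\frac12$. There are $\eps_0,C>0$ such that the following holds for $\eps\le\eps_0$. Suppose that $\|(\beta,v)\|_4+\|(\dot\beta,\dot v)\|_3\le\eps$ at $t_0$, and that}
\begin{equation}\label{hyp}
\|\delta q\|_5+e^{\nu|t|}\big(\|\delta\dot q\|_3+\|\delta\ddot q\|_2\big)\le\eps\qquad\text{for all }t .
\end{equation}
\emph{Then Eq.~(\ref{sys}) has a unique smooth solution for all $t\in\mathbb R$, and}
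\begin{equation}\label{bound}
\|\beta\|_3\le C\eps,\qquad \|(\dot\beta,v,\dot v)\|_3+e^{-|t|}\|(\pd_i\beta,\pd_iv)\|_3\le C\eps e^{-\nu|t|}.
\end{equation}
\emph{The metric (\ref{gauss}) is an exact vacuum solution for every form factor obeying Eq.~(\ref{cond}), and it is geodesically complete. In an orthonormal frame adapted to the slicing, its Riemann tensor is bounded and tends to that of de Sitter space as $t\to\pm\infty$. The expansion $3\dot\alpha$ changes sign exactly once on each comoving worldline.}
\medskip

The proof is in Appendix~\ref{appC}. It uses energies that decay through Hubble friction, a method familiar from the stability of accelerated expansion \cite{Ringstrom}. The time $t_0$ may lie in the contracting phase, although $\eps_0$ depends on it. The choice $q_{ij}=\delta_{ij}$ gives a sector with only scalar perturbations at the fully non-linear level. In that sector, small initial data suffice for stability. The gauge invariant field that propagates through the bounce is $R+r_2/r_1$, with mass squared $r_1$, and the mass $m$ plays no role.

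Two examples show that the restrictions in (I) and (II) cannot simply be removed. The first concerns the shear. Take a homogeneous, diagonal $q$ with
\begin{equation}
\sigma^i_{\ j}=\sigma(t)\,(E_1\cos\theta+E_2\sin\theta)^i_{\ j},\qquad \theta=\frac{1}{t_*-t},
\end{equation}
where $E_1,E_2$ are orthonormal, diagonal, traceless matrices. Let $\sigma(t)$ be small and smooth, zero for $t\le t_1$, and non-zero at $t_*>t_1$. Only $\sigma(t)^2$ enters Eq.~(\ref{sys}). Starting from the cosine hyperbolic bounce, $\alpha$ and $R$ therefore stay smooth and close to their background values up to $t_*$. The components $R^{0i}{}_{0j}$, however, contain $\dot\sigma^i_{\ j}$, so that
\begin{equation}
R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\simeq\frac{4\sigma(t_*)^2}{(t_*-t)^4}\qquad\text{as }t\to t_* .
\end{equation}
This exact solution coincides with the bounce until $t_1$ and ends in a curvature singularity. No condition on initial data alone can guarantee a non-singular universe in this theory.

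The second example concerns localization. On the cosine hyperbolic bounce, $\chi=\sinh t$ satisfies $\bar\square\chi=-4\chi$, so $\Phi=-6\sinh t$. Since $\dot{\bar R}=12\sinh t\sech^3t$, all three expressions in Eq.~(\ref{comp}) vanish. So does the trace,
\begin{equation}
\bar\Lc^\mu_{\ \mu}\chi=(\bar R+3\bar\square)\Phi-\dot{\bar R}\dot\chi+2\chi\bar\square\bar R=(36-12-24)\sinh t\sech^2t=0 .
\end{equation}
Thus $\zeta=\sinh t$ solves the linearized EOM for every form factor. It comes from a homogeneous $\delta\alpha$, obtained by integrating the linear ordinary differential equation $\delta\Xi=\zeta$. This growing mode is missed in Ref.~\cite{KMMP}, where $\Zc(\bar\square)\zeta=0$ is inferred from the $i\neq j$ equations. Those equations are empty at zero wave number.

To summarize, the non-linear theory differs from its linearization in both the scalar and the tensor sector. The localized ghost-free scalar does not survive at second order, while the vector and tensor perturbations are free functions. When $q_{ij}$ obeys Eq.~(\ref{hyp}), the bounce belongs to an infinite dimensional, non-linearly stable family of exact, inhomogeneous and geodesically complete vacuum bounces. Result (I) is about power series and does not exclude non-perturbative branches with $\Xi\neq0$. Result (II) involves no expansion and no assumption on the kernel of $e^{\gamma(\square)}$, but it does not cover the exponential or cyclic backgrounds. A predictive version of the model would need further terms in the action that determine the shear.

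\appendix

\section{}\label{appA}

For fixed scalars $A$ and $B$, varying $\int\sqrt{-g}\,A\square B=-\int\sqrt{-g}\,\pd^\sigma A\pd_\sigma B$ gives
\begin{equation}\label{varbox}
\int d^4x\sqrt{-g}\,A\,\delta(\square)B=\int d^4x\sqrt{-g}\,\delta g^{\mu\nu}\left[-\pd_\mu A\pd_\nu B+\tfrac12g_{\mu\nu}(\pd^\sigma A\pd_\sigma B+A\square B)\right].
\end{equation}
The variation of Eq.~(\ref{square}) is
\begin{equation}
\delta S=\int d^4x\sqrt{-g}\Big[2\Phi\,\delta R+2\chi\,\delta(\square)R+\sum_{n\ge1}z_n\sum_{l=0}^{n-1}(\square^l\Xi)\,\delta(\square)\,\square^{n-l-1}\Xi-\tfrac12g_{\mu\nu}\delta g^{\mu\nu}\,\Xi\chi\Big].
\end{equation}
Use Eq.~(\ref{varbox}) and $\delta R=(R_{\mu\nu}-\nabla_\mu\nabla_\nu+g_{\mu\nu}\square)\delta g^{\mu\nu}$. The coefficient of $\delta g^{\mu\nu}$ is $2\Lc_{\mu\nu}\chi$ in the first two terms, and $-Q_{\mu\nu}+\frac12g_{\mu\nu}(Q^\sigma_{\ \sigma}+\tilde Q)$ in the third. This gives Eq.~(\ref{eom}). Its linearization, $\bar\Lc_{\mu\nu}\Zc(\bar\square)\zeta=0$, agrees with Eq.~(9) of Ref.~\cite{KMMP}.

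\section{}\label{appB}

We show that Eq.~(\ref{second}) forces a rapidly decreasing solution of $\bar\square\zeta=m^2\zeta$ to vanish. We work at an instant where $\dot{\bar R}=0$, and normalize $a=1$ there. Let $\varphi=\zeta$ and $p=\dot\zeta$ be the Cauchy data at that instant. In this appendix, Latin subscripts on scalars denote spatial derivatives.

Put $\Pi=-(\bar\square-r_1)\chi_{2n}/c$. By Eq.~(\ref{compa}), at all times
\begin{equation}\label{Ba}
\Pi_{ij}=\zeta_i\zeta_j+\mu\,\delta_{ij},\qquad \mu=\tfrac13(\Pi_{kk}-\zeta_k\zeta_k).
\end{equation}
At the chosen instant, this equation and its time derivatives give
\begin{equation}\label{Bd}
\Pi_{\langle ij\rangle}=\varphi_{\langle i}\varphi_{j\rangle},\qquad
\dot\Pi_{\langle ij\rangle}=2\varphi_{\langle i}p_{j\rangle},\qquad
\ddot\Pi_{\langle ij\rangle}=2p_{\langle i}p_{j\rangle}+2\varphi_{\langle i}\ddot\zeta_{j\rangle},
\end{equation}
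while Eqs.~(\ref{compb}) and (\ref{compc}) give
\begin{align}
\dot\Pi_i-H\Pi_i&=p\,\varphi_i,\label{Bb}\\
\ddot\Pi-H\dot\Pi+2\dot H\Pi+\mu&=p^2 .\label{Bc}
\end{align}

Suppose that the open set $U=\{\nabla\varphi\neq0\}$ is not empty. We first show that its components are spherical shells. Since $\Pi_{ijk}$ is symmetric, Eq.~(\ref{Ba}) implies
\begin{equation}\label{Bint}
\varphi_{ik}\varphi_j-\varphi_{ij}\varphi_k+\mu_k\delta_{ij}-\mu_j\delta_{ik}=0 .
\end{equation}
On $U$, let $\hat n=\nabla\varphi/|\nabla\varphi|$. Contracting $j,k$ with two orthonormal vectors tangent to a level surface shows that $\nabla\mu$ is parallel to $\hat n$. Contracting with $\hat n^j$ and a tangent vector $e^k$ then gives
\begin{equation}\label{Bumb}
|\nabla\varphi|\,\varphi_{ik}e^k=(\hat n\cdot\nabla\mu)\,e_i .
\end{equation}
The level surfaces are thus totally umbilic, so they are pieces of planes or spheres. Also $\hat n^i\varphi_{ik}e^k=0$, which means that $|\nabla\varphi|$ is constant along them and that the integral curves of $\hat n$ are straight.

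A connected level surface in $U$ has no limit point outside $U$, because $|\nabla\varphi|$ is a non-zero constant on it. It is therefore a whole plane or a whole sphere. Planes are excluded by the decay of $\nabla\varphi$. Neighbouring spheres share their normal lines and are concentric. Each component of $U$ is consequently a shell $r_-<|\vec x-\vec x_0|<r_+$, with $0\le r_-<r_+\le\infty$, on which $\varphi$ is radial.

Take one shell, put its centre at the origin, and let a prime denote $d/ds$ with $s=|\vec x|^2/2$. A radial function $F$ satisfies $F_{\langle ij\rangle}=F''x_{\langle i}x_{j\rangle}$. Set $w=\varphi'$, which has no zero in the shell. Eq.~(\ref{Bumb}) gives $\mu'=w^2$. The curl of Eq.~(\ref{Bb}) shows that $p$ is radial. Its trace-free gradient, with Eq.~(\ref{Bd}), gives $2wp'-Hw^2=(pw)'$. Hence
\begin{equation}\label{Bp}
p=uw,\qquad u=u_0+Hs,
\end{equation}
for a constant $u_0$. Applying $\pd_{\langle i}\pd_{j\rangle}$ to Eq.~(\ref{Bc}) gives
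\begin{equation}
2p'^2+2w\ddot\zeta'-2Hwp'+2\dot Hw^2+2ww'=2p'^2+2pp'' .
\end{equation}
The Klein-Gordon equation reads $\ddot\zeta=-3Hp+2sw'+3w-m^2\varphi$. Substituting this and Eq.~(\ref{Bp}), and dividing by $2w$, we obtain a linear equation,
\begin{equation}\label{Bode}
Pw''+3P'w'+\kappa w=0,\qquad P=2s-u^2,\qquad\kappa=\dot H-4H^2-m^2 .
\end{equation}
The polynomial $P$ has degree one or two, so each finite point $s_*$ is ordinary or regular singular. Near it, $Y=(w,(s-s_*)w')$ obeys $|(s-s_*)Y'|\le C|Y|$. A non-zero solution thus cannot vanish to infinite order at $s_*$ from either side.

We now extend Eq.~(\ref{Bode}) to all $s>0$. Take the largest open interval containing the shell on which $\varphi$ and $p$ are radial, Eqs.~(\ref{Bp}) and (\ref{Bode}) hold, and the zeros of $w$ are isolated. Suppose it has an endpoint $0<s_*<\infty$. Then $\pd_s\varphi$ has a finite order of vanishing at $s_*$, possibly zero, which is the same on every ray. By Taylor's theorem, $\pd_s\varphi\neq0$ in a thin layer beyond the sphere $s=s_*$.

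This layer lies in a component of $U$ which either contains that sphere or is bounded by it. In both cases the component is centred at the origin, and $p=(u+u_1)w$ on it for some constant $u_1$. The smooth function $p-uw$ vanishes to infinite order at $s_*$, and $w$ does not, so $u_1=0$. The interval could then be enlarged, which is a contradiction.

Thus $w$ solves Eq.~(\ref{Bode}) on $(0,\infty)$ and has isolated zeros. It is rapidly decreasing. It is also bounded as $s\to0$, since it is an eigenvalue of $\varphi_{ij}$. If $H\neq0$, infinity is a regular singular point, and the estimate above with $Y=(w,sw')$ excludes rapid decrease. If $H=0$, use $z=2s-u_0^2$, in terms of which
\begin{equation}
4z\,\frac{d^2w}{dz^2}+12\,\frac{dw}{dz}+\kappa w=0 .
\end{equation}
The point $z=0$ lies at $s\ge0$ and has exponents $0$ and $-2$. Boundedness selects, for $z>0$, a non-zero multiple of $\sum_j(-\kappa z/4)^j/[j!\,(j+2)!]$. This function grows if $\kappa<0$, is constant if $\kappa=0$, and is proportional to $J_2(\sqrt{\kappa z})/z$ if $\kappa>0$. It is never rapidly decreasing.

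It follows that $U$ is empty and $\varphi=0$. Eq.~(\ref{Bint}) now makes $\mu$ constant. Applying $\pd_{\langle i}\pd_{j\rangle}$ to Eq.~(\ref{Bc}) and using Eq.~(\ref{Bd}) gives $p\,p_{\langle ij\rangle}=0$. So $p_{\langle ij\rangle}$ vanishes on the closure of $\{p\neq0\}$, and it vanishes trivially elsewhere. Then $p$ is a decaying polynomial, and $p=0$. Both Cauchy data vanish, and hence $\zeta=0$.

\section{}\label{appC}

We prove (II) for $t\ge t_0$. The other direction follows by reversing time. Constants may depend on the background, $t_0$ and $\nu$, but not on $\eps$. With $H=\dot{\bar\alpha}$, all three backgrounds satisfy
\begin{equation}
|H-1|+|\dot H|+|\dot{\bar R}|+|\dot{\bar q}|+|\ddot{\bar q}|\le Ce^{-t}.
\end{equation}
In particular, $e^{\bar\alpha}$ is comparable to $e^t$, and $\bar q$ and its inverse are bounded. Subtracting the background from Eq.~(\ref{sys}) and writing $g^{ij}=e^{-2\alpha}q^{ij}$, we find
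\begin{equation}\label{Csys}
\ddot\beta+4\dot\beta-\tfrac23g^{ij}\pd_i\pd_j\beta=\tfrac16v+F_\beta,\qquad
\ddot v+3\dot v+2v-g^{ij}\pd_i\pd_jv=F_v,
\end{equation}
where
\begin{align}
F_\beta&=4(1-H)\dot\beta-2\dot\beta^2-\tfrac16(\sigma^2-\bar\sigma^2)+e^{-2\alpha}\left[\tfrac23(\pd_iq^{ij})\pd_j\beta+\tfrac13q^{ij}\pd_i\beta\pd_j\beta-\tfrac16R_q\right],\\
F_v&=3(1-H)\dot v-3\dot\beta(\dot{\bar R}+\dot v)+e^{-2\alpha}\big(\pd_iq^{ij}+q^{ij}\pd_i\beta\big)\pd_jv .
\end{align}
This is a quasilinear symmetric hyperbolic system for $(\beta,\dot\beta,\pd_i\beta,v,\dot v,\pd_iv)$. In three space dimensions, such a system has a unique local solution for $H^3$ data. The solution continues, and keeps any higher regularity of the data, as long as its $H^3$ norm stays bounded \cite{Kato,Taylor}. It is therefore enough to prove Eq.~(\ref{bound}) as an a priori estimate.

Let $y=\dot v+v$, so that $\dot y=-2y+g^{ij}\pd_i\pd_jv+F_v$. For a spatial multi-index $I$, write $\beta_I=\pd^I\beta$, and similarly for $v$ and $y$. With $|\pd f|_g^2=g^{ij}\pd_if\pd_jf$, define
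\begin{equation}\label{Cen}
N^2=\sum_{|I|\le3}\int d^3x\left[\dot\beta_I^2+\tfrac23|\pd\beta_I|_g^2+y_I^2+v_I^2+|\pd v_I|_g^2\right].
\end{equation}
Initially $N\le C\eps$. Consider the maximal interval on which
\begin{equation}\label{Cboot}
\|\beta\|_3\le1,\qquad N\le e^{-\nu t}.
\end{equation}
On it, $g^{ij}$ is comparable to $e^{-2t}\delta^{ij}$, and $N$ is comparable to $\|(\dot\beta,v,\dot v)\|_3+e^{-t}\|(\pd\beta,\pd v)\|_3$. Moreover,
\begin{equation}\label{Cg}
\|\pd_kg^{ij}\|_2\le Ce^{-2t},\qquad |(\dot g^{ij}+2g^{ij})\xi_i\xi_j|\le Ce^{-\nu t}g^{ij}\xi_i\xi_j\quad\text{for all }\xi .
\end{equation}
Eq.~(\ref{hyp}) gives $\|R_q\|_3\le C\eps$ and $\|\sigma^2-\bar\sigma^2\|_3\le C\eps e^{-\nu t}$. Since $H^3$ is an algebra,
\begin{equation}\label{CF}
\|F_\beta\|_3+\|F_v\|_3\le C\big(e^{-t}N+N^2+\eps e^{-\nu t}\big).
\end{equation}
For $f=\beta$ or $v$ and $|I|\le3$, the Leibniz rule and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
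\begin{equation}\label{Ccom}
\big\|[\pd^I,g^{ij}]\pd_i\pd_jf\big\|_0\le C\|\pd_kg^{ij}\|_2\,\|\pd f\|_3\le Ce^{-t}N .
\end{equation}

Differentiate Eq.~(\ref{Cen}), use Eq.~(\ref{Csys}), and integrate the second spatial derivatives by parts. With Eqs.~(\ref{Cboot})--(\ref{Ccom}), the result is
\begin{align}
\frac{dN^2}{dt}\le{}&\sum_{|I|\le3}\int d^3x\left[-8\dot\beta_I^2+\tfrac13\dot\beta_Iv_I-\tfrac43|\pd\beta_I|_g^2-4y_I^2+2y_Iv_I-2v_I^2-4|\pd v_I|_g^2\right]\nonumber\\
&+Ce^{-\nu t}(N^2+\eps N).
\end{align}
Because $2y_Iv_I\le2y_I^2+\frac12v_I^2$ and $\frac13\dot\beta_Iv_I\le\frac16(\dot\beta_I^2+v_I^2)$, the first line is at most $-N^2$. Hence
\begin{equation}
\dot N\le\big(-\tfrac12+Ce^{-\nu t}\big)N+C\eps e^{-\nu t}.
\end{equation}
Since $e^{-\nu t}$ is integrable and $\nu<\frac12$, Gr\"onwall's inequality gives $N\le C\eps e^{-\nu t}$. Integrating $\dot\beta$ gives $\|\beta\|_3\le C\eps$. For small $\eps$, these bounds strictly improve Eq.~(\ref{Cboot}). The solution is therefore global, and Eq.~(\ref{bound}) holds.

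For the curvature, let $K^i_{\ j}=\dot\alpha\,\delta^i_j+\sigma^i_{\ j}$ be the extrinsic curvature. The Gauss, Codazzi and Ricci equations express the frame components of the Riemann tensor through $K^i_{\ j}$, $\dot K^i_{\ j}$, the spatial covariant derivative of $K$, and the curvature of the slices. By Eqs.~(\ref{hyp}), (\ref{bound}) and (\ref{Csys}) and $H^2\subset L^\infty$, each of these differs from its background value by $O(\eps e^{-\nu|t|})$, uniformly in space. The backgrounds have bounded curvature and approach de Sitter space, so the same is true of the perturbed metric. In addition, $\dot\beta$ and $\ddot\beta$ are uniformly $O(\eps)$, while $H$ has one simple zero and tends to $\pm1$. Thus $\dot\alpha$ has exactly one zero at each $\vec x$, and that zero is simple.

Finally, suppose that a geodesic cannot be extended beyond a finite value of its affine parameter $\tau$. A prime now denotes $d/d\tau$. We have
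\begin{equation}
t''=-K_{ij}x'^ix'^j,\qquad g_{ij}x'^ix'^j=t'^2+k,\qquad k\in\{0,\pm1\}.
\end{equation}
Since $K$ is bounded, $|t''|\le C(1+t'^2)$. So $\arctan t'$ is Lipschitz and has a limit at the endpoint. There is a $T$ such that $K_{ij}$ is positive definite for $t\ge T$ and negative definite for $t\le-T$.

If $t'\to+\infty$, then $t$ is eventually increasing, and $d\ln t'/dt=t''/t'^2$ is bounded for $t\le T$ and negative for $t\ge T$. This bounds $t'$, which is a contradiction. The case $t'\to-\infty$ is symmetric. Hence $t'$ and $t$ are bounded. On bounded time intervals $g_{ij}$ is uniformly comparable to $\delta_{ij}$, so $x'^i$ and $x^i$ are bounded too. The geodesic stays in a compact subset of the tangent bundle and can be extended. All timelike, null and spacelike geodesics are therefore complete.

\begin{thebibliography}{99}
\bibitem{BP} R. Brandenberger and P. Peter, Found. Phys. \textbf{47}, 797 (2017), arXiv:1603.05834.
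\bibitem{BD} D. R. Brill and S. Deser, Commun. Math. Phys. \textbf{32}, 291 (1973).
\bibitem{AT} E. Altas and B. Tekin, arXiv:1705.10234.
\bibitem{BMS} T. Biswas, A. Mazumdar, and W. Siegel, JCAP \textbf{03}, 009 (2006), arXiv:hep-th/0508194.
\bibitem{BKM} T. Biswas, T. Koivisto, and A. Mazumdar, JCAP \textbf{11}, 008 (2010), arXiv:1005.0590.
\bibitem{KV} A. S. Koshelev and S. Yu. Vernov, Phys. Part. Nucl. \textbf{43}, 666 (2012), arXiv:1202.1289.
\bibitem{BKMV} T. Biswas, A. S. Koshelev, A. Mazumdar, and S. Yu. Vernov, JCAP \textbf{08}, 024 (2012), arXiv:1206.6374.
\bibitem{CDK} B. Craps, T. De Jonckheere, and A. S. Koshelev, JCAP \textbf{11}, 022 (2014), arXiv:1407.4982.
\bibitem{KTM} I. Kol\'a\v{r}, F. J. Maldonado Torralba, and A. Mazumdar, arXiv:2109.02143.
\bibitem{HKN} H. Hu, A. S. Koshelev, and A. Naskar, arXiv:2607.11765.
\bibitem{KMMP} K. S. Kumar, S. Maheshwari, A. Mazumdar, and J. Peng, \emph{Stable, non-singular bouncing universe with only a scalar mode}, arXiv:2005.01762.
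\bibitem{KMMP2} K. S. Kumar, S. Maheshwari, A. Mazumdar, and J. Peng, \emph{An anisotropic bouncing universe in non-local gravity}, arXiv:2103.13980.
\bibitem{KKS} A. S. Koshelev, K. S. Kumar, and A. A. Starobinsky, JHEP \textbf{03}, 071 (2018), arXiv:1711.08864.
\bibitem{HLZ} A. Hell, D. L\"ust, and G. Zoupanos, arXiv:2311.08216.
\bibitem{BG} W. Barker and D. Glavan, arXiv:2510.08201.
\bibitem{GV} D. Glavan and D. M. J. Vokrouhlick\'y, arXiv:2606.11453.
\bibitem{DDKRS} I. Dimitrijevic, B. Dragovich, A. S. Koshelev, Z. Rakic, and J. Stankovic, arXiv:2006.16041.
\bibitem{BK} N. Barnaby and N. Kamran, JHEP \textbf{02}, 008 (2008), arXiv:0709.3968.
\bibitem{Woodard} R. P. Woodard, arXiv:2602.16190.
\bibitem{Ringstrom} H. Ringstr\"om, Invent. Math. \textbf{173}, 123 (2008).
\bibitem{Kato} T. Kato, Arch. Ration. Mech. Anal. \textbf{58}, 181 (1975).
\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed. (Springer, 2011), Chap.~16.
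\end{thebibliography}

\end{document}
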